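\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{examples}[proposition]{Examples}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nic}{\mathfrak B}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\one}{\underline{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}
\title[When are separable algebras Frobenius?]{When are separable monoidal algebras Frobenius? Applications to pointed Hopf algebras and wreaths}
\author{Claude}
\date{Autonomous unpublished manuscript}
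\keywords{Tensor category, separable algebra, Frobenius algebra, pointed Hopf algebra, representation type, wreath product}

\begin{abstract}
Bulacu and Torrecillas asked in which monoidal categories all separable algebras are Frobenius. We give a criterion valid in every tensor category and make it explicit for two large families in characteristic zero. For a finite symmetric tensor category, all separable algebras are Frobenius if and only if the category is not of wild representation type. The same holds for the comodules over a finite dimensional pointed Hopf algebra that has abelian group of grouplike elements, or that is the bosonization of a Nichols algebra over any finite group. As an application, each wild category in these families produces a wreath whose algebra extension is finite free, split and separable, but not Frobenius.
\end{abstract}
\maketitle

\section{Introduction}
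A separable algebra over a field is Frobenius. This was proved by Eilenberg and Nakayama \cite{EN}, and Endo and Watanabe \cite{EW} extended it to projective separable algebras over commutative rings. For ring extensions the picture is less clear. Positive results go back to Sugano \cite{Su}. Caenepeel and Kadison \cite{CK} asked whether a split separable extension that is finitely generated projective on both sides has to be Frobenius, and a counterexample built from Ore extensions was given in \cite{GLNS}.

Both notions make sense in a monoidal category. Bulacu and Torrecillas \cite[Proposition 4.7]{BT} showed that, under suitable flatness conditions, an extension $R\to S$ is separable, respectively Frobenius, exactly when $S$ has this property as an algebra in the category of $R$-bimodules. This led them to the following open problem.
\begin{itemize}
\item[]{\it Determine the monoidal categories in which the theorem of Eilenberg and Nakayama holds.}
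\end{itemize}
We say that a monoidal category has the \emph{Eilenberg--Nakayama property}, or that it is EN, if all its separable algebras are Frobenius.

The closest earlier work concerns module categories. Frobenius algebras correspond to $1$-cells whose left and right adjoints agree \cite{Mu}. Over a finite tensor category the difference between the two adjoints is measured by the relative Serre functor \cite{FSS}. Shimizu proved that an object fixed by this functor has a Frobenius internal endomorphism algebra \cite[Theorem 3.14]{Sh1}, and he studied the weaker quasi-Frobenius property in \cite{Sh2}. These results deal with one algebra at a time and do not tell which categories are EN.

The purpose of this paper is to show that, for two basic families of non-semisimple tensor categories in characteristic zero, the answer is given by the tame--wild dichotomy. Let $\Cc$ be a finite symmetric tensor category, or the category of comodules over a finite dimensional pointed Hopf algebra that has abelian group or is of the form $\Nic(V)\#kG$. We prove in Theorem \ref{main} and Corollary \ref{families} that
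\[
\Cc\text{ is EN}\quad\Longleftrightarrow\quad\Cc\text{ is not of wild representation type.}
\]
In particular, the Eilenberg--Nakayama theorem holds for the representations of a finite supergroup if and only if the odd dimension of the supergroup is at most two. Thus not even a symmetric braiding is enough for it.

We proceed as follows. In Section \ref{criterion} we attach two duals to a module over a separable algebra. A tensor category is EN if and only if these duals agree for all modules over all separable division algebras (Theorem \ref{crit}). In Section \ref{hopf} we pass to Hopf algebras, where the two duals differ by the square of the antipode and a Nakayama automorphism. We then show that, for a graded Hopf algebra in characteristic zero, every separable division algebra comes from the component of degree zero (Theorem \ref{degzero}). The proof averages the Euler derivation by means of the separability element. It does not use the classifications of module categories in \cite{EO,Mom}.

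Section \ref{class} contains the classification. We first find an obstruction that applies whenever the coradical is a Hopf subalgebra. It shows that the EN property fails as soon as the infinitesimal braiding has dimension at least four (Theorem \ref{chevalley}). For our two families the obstruction leaves only the non-wild cases, and these are settled by the structure of their indecomposable modules. In Section \ref{wreaths} we turn the wild cases into separable wreaths that are not Frobenius.

The problem of \cite{BT} is not solved here in full generality. Our criterion needs duals, so it does not cover the bimodules over an arbitrary ring. Also, the description by representation type is proved only for the families above, and it is false in positive characteristic (Examples \ref{ex}).

\section{Preliminaries}
Throughout, $k$ is an algebraically closed field. Tensor and multitensor categories over $k$ are understood as in \cite{EGNO}; they are not assumed to be finite or semisimple.

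\subsection{Bimodules over separable algebras}
Let $\Cc$ be a strict monoidal category with unit $\one$ in which idempotents split. An algebra $A$ in $\Cc$ is separable if its multiplication has an $A$-bilinear section. By \cite[Theorem 5.1]{BT}, $A$ is Frobenius if and only if it has a left dual $A^*$ and $A\cong A^*$ as right $A$-modules. Equivalently, it has a right dual ${}^*A$ and $A\cong{}^*A$ as left $A$-modules.

Let $A$ be separable. Every left $A$-module $M$ is a retract of the free module $A\ot M$. For a right $A$-module $N$, the object $N\ot_AM$ is the image of an idempotent of $N\ot M$. Hence it exists and is compatible with $\ot$, and the separable algebras of $\Cc$ with their bimodules form a bicategory. Two algebras are Morita equivalent if they are equivalent in this bicategory.

For an $(A,B)$-bimodule $M$ and a $(B,A)$-bimodule $N$ we write $N\dashv M$ if there are bimodule morphisms $A\to M\ot_BN$ and $N\ot_AM\to B$ satisfying the triangle identities. Each of $M$, $N$ then determines the other up to isomorphism. The existence of an adjoint on a given side passes to tensor products and to retracts.

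\subsection{Hopf algebras}\label{prehopf}
Hopf algebras and their modules and comodules are finite dimensional. We write $\Delta(h)=h_1\ot h_2$ and refer to \cite{Mon,AS} for the basic theory. The antipode $S$ has finite order \cite{Ra}. In characteristic zero, semisimplicity, cosemisimplicity and the equality $S^2=\Id$ are equivalent \cite{LR}. We identify the category $\Mm^H$ of right $H$-comodules with the category ${}_\Lambda\Mm$ of left modules over $\Lambda=H^*$. We call it wild if the algebra $\Lambda$ is wild.

Assume that $\mathrm{char}\,k=0$ and that the coradical $H_0$ of $H$ is a Hopf subalgebra. The coradical filtration $(H_n)$ gives a graded Hopf algebra $\mathrm{gr}\,H=R\#H_0$. The degree one component $V$ of $R$ is a Yetter--Drinfeld module over $H_0$, called the infinitesimal braiding of $H$. For $x,y\in V$ we have $\Delta(x)=x\ot1+x_{(-1)}\ot x_{(0)}$ in $\mathrm{gr}\,H$. The braiding and its inverse are
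\[
c(x\ot y)=x_{(-1)}\cdot y\ot x_{(0)},\qquad c^{-1}(x\ot y)=y_{(0)}\ot S(y_{(-1)})\cdot x,
\]
where we used that $S^2=\Id$ on $H_0$. From $S(x)=-S(x_{(-1)})x_{(0)}$ we see that $S^2$ acts on $V$ as
\[
\theta(x)=S(x_{(-1)})\cdot x_{(0)}.
\]
Let $\tau$ denote the flip of $V\ot V$. The formulas above show that if $c^{-1}=\tau\sum_i\alpha_i\ot\beta_i$, then $\theta=\sum_i\alpha_i\beta_i$. Consequently
\begin{equation}\label{tracec}
\Tr(c^{-1})=\Tr(\theta),\qquad\text{and}\qquad c=-\tau\ \Longrightarrow\ \theta=-\Id.
\end{equation}
We denote by $\Nic(V)=\bigoplus_n\Nic^n(V)$ the Nichols algebra of $V$.

\section{A characterization of the Eilenberg--Nakayama property}\label{criterion}
In this section $\Cc$ is a rigid monoidal category in which idempotents split. Let $A$ be a separable algebra in $\Cc$ and $M$ a left $A$-module, regarded as an $(A,\one)$-bimodule. We note that $M$ has adjoints on both sides.

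First, the left dual $M^*$ is a right $A$-module and $M^*\dashv M$. The counit is induced by the evaluation, and the unit $\rho_M:A\to M\ot M^*$ is the transpose of the action.

Second, for a free module we have $A\ot X\dashv{}^*X\ot A$. Since $M$ is a retract of a free module, there is a right $A$-module $M^\vee$ with $M\dashv M^\vee$. We denote the counit by $\lambda_M:M\ot M^\vee\to A$. For instance, $A^\vee=A$ and $\lambda_A$ is the multiplication.

\begin{definition}
We call $M$ a \emph{Frobenius module} if $M^*\cong M^\vee$ as right $A$-modules. We call $M$ a \emph{split generator} if $\lambda_M$ has an $A$-bilinear section.
\end{definition}

Thus the regular module $A$ is always a split generator, and it is a Frobenius module if and only if $A$ is a Frobenius algebra. The next result is standard Morita theory; compare \cite{Mu}.

\begin{lemma}\label{morita}
If $M$ is a split generator, then $E=M^\vee\ot_AM$ is a separable algebra and $M$ is an invertible $(A,E)$-bimodule. The equivalence $M\ot_E-$ preserves and reflects Frobenius modules. In particular, $E$ is a Frobenius algebra if and only if $M$ is a Frobenius module.
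\end{lemma}
\begin{proof}
Let $s$ be a bilinear section of $\lambda=\lambda_M$. The multiplication of $E$ is $\Id\ot_A\lambda\ot_A\Id$, and $\Id\ot_As\ot_A\Id$ is an $E$-bilinear section of it.

Put $X=M\ot M^\vee$. Then $M\ot_EM^\vee$ is the coequalizer of the two morphisms $\lambda\ot_A\Id$ and $\Id\ot_A\lambda$ from $X\ot_AX$ to $X$. We have
\[
\lambda s=\Id,\qquad(\lambda\ot_A\Id)(s\ot_A\Id)=\Id,\qquad(\Id\ot_A\lambda)(s\ot_A\Id)=s\lambda.
\]
So $\lambda$ is a split coequalizer of this pair, and $M\ot_EM^\vee\cong A$. Hence $M$ is invertible.

The inverse of an invertible bimodule is adjoint to it on both sides. Therefore the two adjoints of an $E$-module $N$ agree if and only if those of $M\ot_EN$ do. The last assertion is the case $N=E$.
\end{proof}

By a \emph{division algebra} in a tensor category we mean an algebra that is simple as a left module over itself. The use of traces in the following proof is in the spirit of Benson and Carlson \cite{BC}.

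\begin{lemma}\label{division}
A separable algebra in a tensor category $\Cc$ is a finite product of algebras, each of which is Morita equivalent to a separable Frobenius division algebra.
\end{lemma}
\begin{proof}
Let $A$ be separable. We have seen that $A$ has both adjoints as an $(A,\one)$-bimodule, and by symmetry it has both as a $(\one,A)$-bimodule. Any $A$-bimodule $X$ is a retract of $A\ot X\ot A$, so it has both adjoints too. Thus the $A$-bimodules form a multitensor category. Its unit object is semisimple \cite[Theorem 4.3.8]{EGNO}, so we may assume that $A$ is a simple bimodule. Its bimodule endomorphisms are then the scalars.

We work in the multitensor category of bimodules over $\one\times A$. Both $(-)^*$ and $(-)^\vee$ are dualities between left and right $A$-modules. Every bimodule morphism $A\to M\ot M^\vee$ has the form $(\Id\ot a)\rho_M$ for a right $A$-linear $a:M^*\to M^\vee$. Hence $M$ is a split generator if and only if, for some $a$, the categorical trace
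\[
\mathrm{tr}(a)=\lambda_M(\Id\ot a)\rho_M\in k
\]
is non-zero. Choose a split generator $M$ of minimal length, together with such an $a$.

The image of $a$ is $P^\vee$ for some quotient $p:M\to P$, so $a=p^\vee b$. Then $\mathrm{tr}(a)=\lambda_P(p\ot b)\rho_M$, which shows that $P$ is a split generator. By minimality $P=M$. So $a$ is an epimorphism between modules of the same length, and $M$ is a Frobenius module.

Let $N$ be the radical of $M$. The isomorphism $a$ maps the socle $(M/N)^*$ of $M^*$ onto the socle $(M/N)^\vee$ of $M^\vee$. Since traces are additive on exact sequences \cite[Proposition 4.7.5]{EGNO}, one of $N$ and $M/N$ is a split generator. By minimality $N=0$, that is, $M$ is semisimple. Finally, the trace of $a$ is the sum of the traces of its diagonal components, so $M$ is simple, again by minimality. By Lemma \ref{morita}, the algebra $M^\vee\ot_AM$ has the required properties.
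\end{proof}

\begin{theorem}\label{crit}
Let $\Cc$ be an additive $k$-linear rigid monoidal category with finite dimensional morphism spaces, in which idempotents split. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Cc$ is EN;
\item[(ii)] every module over a separable algebra in $\Cc$ is a Frobenius module.
\end{itemize}
If $\Cc$ is a tensor category, they are also equivalent to
\begin{itemize}
\item[(iii)] every module over a separable Frobenius division algebra in $\Cc$ is a Frobenius module.
\end{itemize}
\end{theorem}
\begin{proof}
For (ii)$\Rightarrow$(i), take the regular module.

Assume (i), and let $M$ be a module over a separable algebra $A$. Both $A$ and $A\oplus M$ are split generators, so both are Frobenius modules by Lemma \ref{morita}. Hence $A\oplus M^*\cong A\oplus M^\vee$. The Krull--Schmidt theorem holds for right $A$-modules, and therefore $M^*\cong M^\vee$.

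The equivalence of (ii) and (iii) follows from Lemmas \ref{morita} and \ref{division}.
\end{proof}

Taking $A=\one$, we see that an EN category as above satisfies $X^{**}\cong X$ for all objects $X$. We also recover the known fact that semisimple tensor categories are EN. Indeed, their categories of bimodules over separable algebras are semisimple, so left and right duals agree there \cite[Proposition 4.8.1]{EGNO}.

\section{Separable module algebras over Hopf algebras}\label{hopf}
Let $\Lambda$ be a Hopf algebra. An algebra $D$ in ${}_\Lambda\Mm$ is a $\Lambda$-module algebra. Its left modules in ${}_\Lambda\Mm$ are the modules over the smash product $D\#\Lambda$, in which $ha=(h_1\cdot a)h_2$.

The algebra $D$ is separable in ${}_\Lambda\Mm$ if and only if there is $e=e^1\ot e^2\in D\ot D$, summation understood, such that
\begin{equation}\label{sep}
ae^1\ot e^2=e^1\ot e^2a,\qquad e^1e^2=1,\qquad h_1\cdot e^1\ot h_2\cdot e^2=\va(h)e
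\end{equation}
for all $a\in D$ and $h\in\Lambda$. In this case $D$ is a semisimple $k$-algebra.

Similarly, $D$ is Frobenius in ${}_\Lambda\Mm$ if and only if it has a $\Lambda$-invariant Frobenius form $\vartheta:D\to k$. Define the Nakayama automorphism $\nu$ by $\vartheta(ab)=\vartheta(b\nu(a))$. The invariance of $\vartheta$ gives $\vartheta((h\cdot a)b)=\vartheta(a(S(h)\cdot b))$. Using this twice we find $\nu(h\cdot a)=S^2(h)\cdot\nu(a)$. Hence
\[
\sigma=\nu\#S^2
\]
is an algebra automorphism of $D\#\Lambda$. We say that $\sigma$ \emph{fixes} a module if the module is isomorphic to its twist by $\sigma$.

\begin{proposition}\label{twist}
Let $D$ be a separable Frobenius algebra in ${}_\Lambda\Mm$. A $D\#\Lambda$-module $M$ is a Frobenius module if and only if $\sigma$ fixes it.
\end{proposition}
\begin{proof}
We have $M^*=\Hom_k(M,k)$, with $(h\cdot f)(m)=f(S(h)m)$ and $(fa)(m)=f(am)$. On the other hand $M^\vee=\Hom_D(M,D)$, with $\lambda_M(m\ot\varphi)=\varphi(m)$ and
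\[
(h\cdot\varphi)(m)=h_2\cdot\varphi(S^{-1}(h_1)m),\qquad(\varphi a)(m)=\varphi(m)a.
\]
The map $\varphi\mapsto\vartheta\varphi$ is a bijection from $M^\vee$ to $\Hom_k(M,k)$. It transforms these two actions into $(h\cdot f)(m)=f(S^{-1}(h)m)$ and $(fa)(m)=f(\nu^{-1}(a)m)$. Thus $M^\vee\cong(M')^*$, where $M'$ is the twist of $M$ by $\sigma^{-1}$, and the assertion follows.
\end{proof}

To apply Theorem \ref{crit} we have to know the separable division algebras. The next theorem locates them in the graded case.

\begin{theorem}\label{degzero}
Assume that $\mathrm{char}\,k=0$, and let $\Lambda=\bigoplus_{n\geq0}\Lambda_n$ be a graded Hopf algebra. If $D$ is a separable division algebra in ${}_\Lambda\Mm$, then $\Lambda_n\cdot D=0$ for all $n>0$. Consequently, every separable algebra in ${}_\Lambda\Mm$ is Morita equivalent to one on which $\Lambda$ acts through $\Lambda_0$.
\end{theorem}
\begin{proof}
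Let $\delta:\Lambda\to\Lambda$ be multiplication by $n$ on $\Lambda_n$. It is a derivation and a coderivation, and $\va\delta=0$. Put $T=D\#\Lambda$, choose $e$ as in \eqref{sep}, and define
\[
d:T\to T,\qquad d(t)=(\Id\ot\delta)(te^1)\,e^2.
\]
The map $d$ is left $D$-linear, and it is right $D$-linear by \eqref{sep}. For $h\in\Lambda$ we compute
\[
d(h)=(h_1\cdot e^1)\delta(h_2)e^2=\delta(h)+\xi(h_1)h_2,\qquad\text{where }\ \xi(h)=(h_1\cdot e^1)(\delta(h_2)\cdot e^2).
\]
Since $\delta$ is a derivation and $e$ is invariant, we have $\xi(hh')=\xi(h)\va(h')+h\cdot\xi(h')$. This gives $d(hh')=d(h)h'+hd(h')$ for $h,h'\in\Lambda$. By left $D$-linearity, $d(th')=d(t)h'+td(h')$ for all $t\in T$. For $a\in D$ we then get
\[
d(tah')=d(ta)h'+ta\,d(h')=d(t)ah'+t\,d(ah').
\]
So $d$ is a derivation of $T$, and it vanishes on $D$.

In characteristic zero, a derivation of a finite dimensional algebra preserves the radical, and it becomes inner on the semisimple quotient. As $D$ is a simple $T$-module, there is therefore a linear map $\partial:D\to D$ such that
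\[
\partial(t\cdot m)=d(t)\cdot m+t\cdot\partial(m)\qquad(t\in T,\ m\in D).
\]
Taking $t\in D$ we see that $\partial(m)=mu$, where $u=\partial(1)$. Taking $t=h$ and $m=1$ we obtain $\xi(h)=\va(h)u-h\cdot u$. For $t=h$ and arbitrary $m$ the equality now reads
\[
(h\cdot m)u=\delta(h)\cdot m+u(h\cdot m)-h\cdot(um)+h\cdot(mu).
\]
In other words, the derivation $\partial'(m)=mu-um$ of $D$ satisfies
\[
\partial'(h\cdot m)=\delta(h)\cdot m+h\cdot\partial'(m).
\]

The generalized eigenspaces of $\partial'$ grade the algebra $D$ by the additive group of $k$, and $\Lambda_n$ raises the degree by $n$. Choose a $\mathbb Q$-linear map $k\to\mathbb Q$ that sends $1$ to $1$. It gives an algebra grading $D=\bigoplus_{r\in\mathbb Q}D^r$ with $\Lambda_n\cdot D^r\subseteq D^{r+n}$.

Let $r\geq0$ be maximal with $D^r\neq0$. Then $D^r$ is a $\Lambda$-submodule, so $DD^r$ is a non-zero $T$-submodule of $D$. Thus $DD^r=D$, and $D^r$ is not nilpotent. This forces $r=0$. Now $\bigoplus_{s<0}D^s$ is a nilpotent ideal of the semisimple algebra $D$, so it vanishes. Hence $D=D^0$ and $\Lambda_n\cdot D=0$ for $n>0$.

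The last assertion follows from Lemma \ref{division}.
\end{proof}

\section{The Eilenberg--Nakayama property and the representation type}\label{class}
From now on $\mathrm{char}\,k=0$, and $H$ is a Hopf algebra whose coradical $H_0$ is a Hopf subalgebra. We keep the notation $\Lambda$, $V$, $c$, $\theta$ of Subsection \ref{prehopf}. The quotient of $\Lambda$ by its radical is the semisimple Hopf algebra $\Lambda_0=H_0^*$.

Let $D$ be a separable algebra in ${}_\Lambda\Mm$ on which $\Lambda$ acts through $\Lambda_0$. The trace of the regular representation, $\vartheta(a)=\Tr(L_a)$, is a symmetric Frobenius form on $D$. It is invariant, because $L_{h\cdot a}=h_1L_aS(h_2)$ and $S(h_2)h_1=\va(h)1$ in $\Lambda_0$. So $D$ is Frobenius in ${}_\Lambda\Mm$, and for it
\begin{equation}\label{sigma}
\sigma=\Id\#S^2.
\end{equation}

We start with a necessary condition. It is found in the quotient coalgebra $Q=H/H_0^+H$, where $H_0^+=H_0\cap\mathrm{Ker}\,\va$. Note that $S^2$ induces an automorphism of $Q$.

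\begin{proposition}\label{nec}
Suppose that $\Mm^H$ is EN and $V\neq0$. Then:
\begin{itemize}
\item[(i)] every subcoalgebra of $Q$ is stable under $S^2$;
\item[(ii)] $\theta=q\,\Id$ for a root of unity $q\neq1$;
\item[(iii)] $\im(\Id+c)\cap(U\ot U)=0$ for every proper subspace $U$ of $V$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Regard $D=H_0$ as an algebra in $\Mm^H$. If $t\in H_0$ is the integral with $\va(t)=1$, then $t_1\ot S(t_2)$ is a coinvariant separability element. So $D$ is separable in $\Mm^H$.

Since $H$ is free over $H_0$, the functor $M\mapsto M/H_0^+M$ is an equivalence from the left $D$-modules in $\Mm^H$ to $\Mm^Q$. This is \cite[Theorem 1]{Ta}, applied to $H^{\rm op}$. By \eqref{sigma}, twisting by $\sigma$ corresponds to composing the coaction with $S^2$. Theorem \ref{crit} and Proposition \ref{twist} therefore show that every $Q$-comodule is isomorphic to its twist by $S^2$.

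Apply this to a subcoalgebra $E$ of $Q$. Its coefficient coalgebra is $E$, and that of its twist is $S^2(E)$. Hence $S^2(E)=E$.

(ii) The images $Q_n$ of the $H_n$ form a coalgebra filtration of $Q$ with $Q_0=k1$. The functor $k\ot_{H_0}-$ is exact, so $\mathrm{gr}\,Q=k\ot_{H_0}\mathrm{gr}\,H$. This identifies $Q_1\cap\mathrm{Ker}\,\va$ with $V$. The elements of this space are primitive, and $S^2$ acts on them as $\theta$. For every $v\in V$ the space $k1+kv$ is a subcoalgebra, so $v$ is an eigenvector of $\theta$ by (i). Thus $\theta=q\,\Id$, and $q$ is a root of unity.

If $q=1$, then $S^2$ is the identity on $H_0$ and on $H_1/H_0$. Dually, it is the identity on $\Lambda/J$ and $J/J^2$, where $J$ is the radical of $\Lambda$. Having finite order, it is the identity on $\Lambda$. Then $H$ is cosemisimple, which contradicts $V\neq0$.

(iii) For $x,y\in V$, the component of bidegree $(1,1)$ of $\Delta(xy)$ in $\mathrm{gr}\,H$ is
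\[
xy_{(-1)}\ot y_{(0)}+x_{(-1)}y\ot x_{(0)}.
\]
We have $xa=a_2(S(a_1)\cdot x)$ for $a\in H_0$. So the image of this component in $\mathrm{gr}\,Q\ot\mathrm{gr}\,Q$ is
\begin{equation}\label{deltaxy}
S(y_{(-1)})\cdot x\ot y_{(0)}+y\ot x=\tau(c^{-1}+\Id)(x\ot y).
\end{equation}

Suppose that $0\neq\beta\in\im(\Id+c)\cap(U\ot U)$. By \eqref{deltaxy} there is $b\in Q_2$ with
\[
\Delta(b)=b\ot1+1\ot b+\tau(\beta).
\]
The operator $S^2$ is diagonalizable, and it acts on $V\ot V$ as $q^2$. Replacing $b$ by its component of eigenvalue $q^2$, we may assume that $S^2(b)=q^2b$.

Choose $z\in V\setminus U$. Then $E=k1+U+k(b+z)$ is a subcoalgebra of $Q$, and its space of primitive elements is $U$. By (i) it contains
\[
S^2(b+z)-q^2(b+z)=q(1-q)z.
\]
This is a primitive element outside $U$, a contradiction.
\end{proof}

Condition (iii) is very restrictive, as the following result shows.

\begin{theorem}\label{chevalley}
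If $\Mm^H$ is EN, then $\dim V\leq3$. If moreover $\dim V=3$, then $c^2=\Id$.
\end{theorem}
\begin{proof}
Assume that $n=\dim V\geq3$. Put $W=\im(\Id+c)$ and $w=\dim W$. Since $H_0$ is semisimple, $c$ has finite order \cite{EG}. Its eigenvalue $-1$ has multiplicity $n^2-w$, and the other eigenvalues have real part at most $1$. By \eqref{tracec},
\[
-n\leq\mathrm{Re}\,\Tr(c^{-1})\leq w-(n^2-w).
\]
Hence $w\geq n(n-1)/2$, and equality forces $c^2=\Id$. So if the theorem fails, then $w\geq2n-2$.

Let $\mathbb P$ be the projective space of hyperplanes in $V$. On it consider the tautological sequence $0\to\mathcal U\to V\to\mathcal L\to0$ and the bundle $\mathcal E=(V\ot V)/(\mathcal U\ot\mathcal U)$, of rank $2n-1$. The class of $\mathcal E$ in the Grothendieck group is $2n[\mathcal L]-[\mathcal L^{\ot2}]$. With $t=c_1(\mathcal L)$, its total Chern class is therefore $(1+t)^{2n}(1+2t)^{-1}$. As $\dim\mathbb P\geq2$, we get
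\[
c_2(\mathcal E)=(2n^2-5n+4)t^2\neq0.
\]
On the other hand, Proposition \ref{nec}(iii) says that $W$ is a trivial subbundle of $\mathcal E$. The quotient has rank at most one, so $c_2(\mathcal E)=0$. This is a contradiction.
\end{proof}

We turn to sufficient conditions. Let $H=\Nic(V)\#H_0$. Then $\Lambda$ is a graded Hopf algebra, generated by $\Lambda_0$ and $\Lambda_1$ because $H$ is coradically graded. It is the smash product of $\Lambda_0$ with the local graded algebra
\[
B=Q^*=\{f\in\Lambda\mid f(ah)=\va(a)f(h)\text{ for all }a\in H_0,\ h\in H\},
\]
which is generated by $B_1=V^*$. In particular $\Lambda_n=\Lambda_0B_n=B_n\Lambda_0$, and multiplication identifies this space with both $\Lambda_0\ot B_n$ and $B_n\ot\Lambda_0$.

We need some notation for the case $H_0=kG$ and $\dim V=2$. There is a basis $x\in V_g$, $y\in V_{g'}$ consisting of common eigenvectors of $g$ and $g'$. This is clear if $g=g'$. If $g\neq g'$, the set $\{g,g'\}$ is stable under conjugation, so $g$ and $g'$ commute and preserve the lines $V_g$ and $V_{g'}$. We have $\theta(x)=g^{-1}\cdot x$ and $\theta(y)=g'^{-1}\cdot y$. Let $x^*,y^*\in B_1$ be the dual basis.

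\begin{proposition}\label{suff}
Let $H=\Nic(V)\#H_0$. Then $\Mm^H$ is EN in each of the following cases:
\begin{itemize}
\item[(a)] $\dim V\leq1$;
\item[(b)] $\theta=-\Id$ and $\Nic^3(V)=0$;
\item[(c)] $H_0=kG$, $\dim V=2$ and $\theta=-\Id$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $D$ be a separable division algebra in ${}_\Lambda\Mm$ and put $T=D\#\Lambda$. By Theorem \ref{degzero}, $\Lambda$ acts on $D$ through $\Lambda_0$. So $T$ is graded by $T_n=D\ot\Lambda_n$, and $B$ commutes with $D$ in $T$. The algebra $T_0=D\#\Lambda_0$ is semisimple by Maschke's theorem, and $T$ is generated by $T_0$ and $T_1=T_0B_1=B_1T_0$.

By Theorem \ref{crit}, Proposition \ref{twist} and \eqref{sigma}, it suffices to show that $\sigma=\Id\#S^2$ fixes every indecomposable $T$-module $M$. Note that $\sigma$ is the identity on $T_0$, so it fixes all simple modules and all projective modules. In cases (b) and (c) it acts on $T_n$ as $(-1)^n$.

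(a) If $V=0$, then $T$ is semisimple. If $\dim V=1$, then $T_1$ is generated freely on both sides by one element, so it is an invertible $T_0$-bimodule. Thus $T$ is a Nakayama algebra, and $M$ is determined by its top and its length. Both are preserved by $\sigma$.

(b) The algebra $T$ is a Frobenius extension of the semisimple algebra $D$ by \cite{KT}, so it is self-injective. If $M$ is not projective, it is therefore annihilated by the socle of $T$. The socle contains $T_2$, since $T_3=0$. Choose a $T_0$-complement $M'$ of $T_1M$ in $M$. The map that is $1$ on $M'$ and $-1$ on $T_1M$ is an isomorphism from $M$ to its twist.

(c) We have $c(x\ot x)=-x\ot x$ and $c(y\ot y)=-y\ot y$. Hence $\im(\Id+c)$ lies in the span of $x\ot y$ and $y\ot x$. As $\Nic^2(V)$ is spanned by products of elements of $V$, formula \eqref{deltaxy} gives
\begin{equation}\label{squares}
(x^*)^2=(y^*)^2=0.
\end{equation}

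Let $p_a$, for $a\in G$, be the primitive idempotents of $\Lambda_0=k^G$. From $\Delta(ax)=ax\ot a+ag\ot ax$ we get $x^*p_a=p_{ag}x^*$, and likewise $y^*p_a=p_{ag'}y^*$. Since $x^*$ and $y^*$ commute with $D$, it follows that $T_1=X\oplus Y$, where
\[
X=T_0x^*=x^*T_0,\qquad Y=T_0y^*=y^*T_0
\]
are invertible $T_0$-bimodules. By \eqref{squares}, $X^2=Y^2=0$.

Accordingly, the arrows in the quiver of $T$ come in two colours. At each vertex exactly one arrow of each colour starts and exactly one of each colour ends. The basic algebra of $T$ is a quotient of the string algebra in which all monochromatic paths of length two and all sufficiently long paths vanish. The automorphism $\sigma$ multiplies every arrow by $-1$.

By \cite[Section 3]{BR}, $M$ is a string module or a band module. Consecutive letters of a string have different colours. Indeed, two direct or two inverse letters of the same colour would give a zero path, while a direct and an inverse letter of the same colour would be inverse to each other. In particular, every band has even length. We may thus multiply the space at the $i$th position of the string or band by $(-1)^i$. This is an isomorphism from $M$ to its twist.
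\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $H=\Nic(V)\#H_0$ be finite dimensional, with $H_0$ semisimple. Suppose that $H_0$ is a group algebra, or that $c=-\tau$. The following assertions are equivalent:
\begin{itemize}
\item[(i)] every separable algebra in $\Mm^H$ is Frobenius;
\item[(ii)] $\Mm^H$ is not of wild representation type;
\item[(iii)] $\dim V\leq1$, or $\dim V=2$ and $\theta=-\Id$.
\end{itemize}
Moreover, (i) implies (iii) for every finite dimensional pointed Hopf algebra $H$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii). Let $H$ be any pointed Hopf algebra satisfying (i), with $\dim V\geq2$. Take $0\neq y\in V_g$ for some $g$. By Proposition \ref{nec}(ii) we have $g\cdot y=q^{-1}y$, and so
\[
(\Id+c)(y\ot y)=(1+q^{-1})\,y\ot y.
\]
Proposition \ref{nec}(iii) with $U=ky$ gives $q=-1$.

Since $g$ is diagonalizable on $V$, there is $x\notin ky$ with $g\cdot x=\alpha x$ for a scalar $\alpha$. Here $x$ need not be homogeneous. Then
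\[
(\Id+c)(y\ot x)=y\ot x+\alpha\,x\ot y\neq0,
\]
and Proposition \ref{nec}(iii) forces $V=kx+ky$.

If instead $c=-\tau$, then $\theta=-\Id$ by \eqref{tracec}. The last step applies to any two linearly independent vectors, with $\alpha=-1$.

(iii)$\Rightarrow$(i). This is Proposition \ref{suff}. Note that for $c=-\tau$ the Nichols algebra is the exterior algebra, so case (b) applies when $\dim V=2$.

(ii)$\Leftrightarrow$(iii). The extension $B\subseteq\Lambda$ is free on both sides. It is separable and split, because $\Lambda_0$ is semisimple and cosemisimple. So $B$ and $\Lambda$ are separably equivalent, and they have the same representation type \cite{Pe}.

If (iii) holds, then $B$ is a quotient of $k[s]$ or, by \eqref{squares} and the description of the exterior algebra, of $k\langle s,t\rangle/(s^2,t^2)$. Thus $B$ is special biserial, and it is not wild.

If $\dim V\geq3$, then $B$ is a local algebra with at least three generators, so it is wild.

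It remains to treat the case $H_0=kG$, $\dim V=2$ and $\theta\neq-\Id$. In the basis chosen before Proposition \ref{suff} we may assume that $g\cdot x\neq-x$. Then $\im(\Id+c)$ contains $x\ot x$ and an element $x\ot y+\alpha\,y\ot x$ with $\alpha\neq0$. By \eqref{deltaxy}, $B$ maps onto the algebra with generators $s,t$ and relations
\[
t^2=0,\qquad st=\alpha'\,ts,\qquad(s,t)^3=0,
\]
for some $\alpha'\neq0$. This five dimensional algebra is one of the wild local algebras in Ringel's list \cite{Ri}.
\end{proof}

The representation type of such Hopf algebras was studied before, see \cite{Liu}. We included the proof of (ii)$\Leftrightarrow$(iii) for completeness.

\begin{corollary}\label{families}
Let $\Cc$ be a finite symmetric tensor category, or the category of comodules over a finite dimensional pointed Hopf algebra with abelian group of grouplike elements. Then $\Cc$ is EN if and only if it is not wild.
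\end{corollary}
\begin{proof}
By Deligne's theorem \cite{De}, a finite symmetric tensor category in characteristic zero consists of the representations of a finite supergroup. By \cite{AEG} it is thus equivalent to the category of modules over the bosonization of an exterior algebra by a finite group. The dual of this Hopf algebra has the form $\Nic(V)\#H_0$ with $c=-\tau$, and $\dim V$ is the odd dimension of the supergroup.

A finite dimensional pointed Hopf algebra with abelian group $G$ is a cocycle deformation of some $\Nic(V)\#kG$, by \cite{An,AG}. The two Hopf algebras have equivalent tensor categories of comodules.

In both cases Theorem \ref{main} applies.
\end{proof}

\begin{examples}\label{ex}
(1) The comodules over a Taft algebra $T_m$ form an EN category. For $m>2$ the comodules over $T_m\ot T_m$ do not, since then $\dim V=2$ and $\theta\neq-\Id$. So the EN property is not preserved by Deligne products.

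(2) Let $H=\bigwedge(k^3)\#k\mathbb Z_2$, of dimension $16$. The category $\Mm^H$ is symmetric, and $B$ is the exterior algebra on three generators $v_1,v_2,v_3$. The four dimensional module $B/(v_3-v_1v_2)$ is not fixed by $S^2$, because its twist is $B/(v_3+v_1v_2)$. It corresponds to a module $M$ over $D=k\mathbb Z_2$ in $\Mm^H$, free of rank four. Lemma \ref{morita}, applied to $D\oplus M$, gives a separable algebra in $\Mm^H$ that is not Frobenius. Its underlying $k$-algebra is $M_5(k)\times M_5(k)$.

(3) In any characteristic, the representations of an affine group scheme form an EN category. Indeed, the reduced trace of a separable $k$-algebra is a Frobenius form invariant under its automorphism group scheme. In characteristic $p$ this applies to the wild category of representations of $(\mathbb Z_p)^3$, where $\mathbb Z_p$ is cyclic of order $p$. So Corollary \ref{families} needs characteristic zero.
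\end{examples}

\section{Applications to wreaths}\label{wreaths}
A $\Lambda$-module algebra $A$ defines a wreath over $\Lambda$ in the category of vector spaces, through the distributive law $a\ot h\mapsto h_2\ot S^{-1}(h_1)\cdot a$. Its wreath product is $A\#\Lambda$, which is free of finite rank over $\Lambda$ on both sides. By \cite[Section 6]{BT}, the wreath is separable, respectively Frobenius, if and only if the extension $\Lambda\to A\#\Lambda$ is so. Recall that this extension is called split if it has a $\Lambda$-bilinear retraction.

\begin{lemma}\label{smash}
Let $A$ be an algebra in ${}_\Lambda\Mm$ and put $T=A\#\Lambda$.
\begin{itemize}
\item[(i)] If $A$ is separable in ${}_\Lambda\Mm$, then the extension $\Lambda\to T$ is separable.
\item[(ii)] If there is an invariant form $\vartheta:A\to k$ with $\vartheta(1)=1$, then $\Lambda\to T$ is split.
\item[(iii)] If $\Lambda\to T$ is Frobenius, then $A$ is Frobenius in ${}_\Lambda\Mm$.
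\end{itemize}
\end{lemma}
\begin{proof}
(i) Take $e$ as in \eqref{sep} and regard it in $T\ot_\Lambda T$. It commutes with $A$. It commutes with $\Lambda$ as well, since $he=h_1\cdot e^1\ot(h_2\cdot e^2)h_3=eh$.

(ii) The map $a\#h\mapsto\vartheta(a)h$ is a bilinear retraction.

(iii) The restriction functor from $T$-modules to $\Lambda$-modules is the forgetful functor on the left $A$-modules in ${}_\Lambda\Mm$. Its left adjoint sends $\one$ to $A$, and its right adjoint sends $\one$ to ${}^*A$. For a Frobenius extension the two adjoints are isomorphic, so $A\cong{}^*A$ as left $A$-modules.
\end{proof}

\begin{corollary}
Let $H$ be as in Theorem \ref{main} and suppose that $\Lambda=H^*$ is wild. Alternatively, let $H$ be any Hopf algebra whose coradical is a Hopf subalgebra and for which $\dim V\geq4$. Then there is a finite dimensional semisimple $\Lambda$-module algebra $A$ such that the wreath extension $\Lambda\to A\#\Lambda$ is split and separable, but not Frobenius.
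\end{corollary}
\begin{proof}
By Theorem \ref{main} or Theorem \ref{chevalley}, the category ${}_\Lambda\Mm$ is not EN. By Theorem \ref{crit} it contains a separable Frobenius algebra $D$ with a module $M$ that is not Frobenius. The failure was detected in Proposition \ref{nec} by the algebra $H_0$, so we may take $D=H_0$. In particular, $D$ has an invariant form with value $1$ at $1$, namely its normalized regular trace.

Let $A=(D\oplus M)^\vee\ot_D(D\oplus M)$. By Lemma \ref{morita} and the Krull--Schmidt theorem, $A$ is separable and not Frobenius in ${}_\Lambda\Mm$. The projection of $A$ onto its direct summand $D^\vee\ot_DD=D$ is $\Lambda$-linear and sends $1$ to $1$. So $A$ also has an invariant form with value $1$ at $1$. We conclude by Lemma \ref{smash}.
\end{proof}

Thus the question of Caenepeel and Kadison \cite{CK} has a negative answer over each of these algebras $\Lambda$, already for finite free extensions.

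\end{document}
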